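\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm,enumitem}
\newtheorem*{thm*}{Theorem}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{lem}[equation]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\newcommand{\epsi}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\cl}[1]{\langle #1\rangle}

\begin{document}
\title{Gromov's linearity conjecture for covers with simple deck group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Summary}

Gromov \cite{Gr} conjectured that a nullcobordant manifold has a filling whose
complexity is linear in its own. Here the \emph{complexity} of a manifold is the
infimal volume of a metric with curvature between $-1$ and $1$ and injectivity
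radius at least $1$, which is a product near the boundary. Rearranging the sheets
of a covering map turns out to give a linear bound for many of the most natural
test cases:
\begin{thmA}\label{thm:simple}
  Let $M_0$ be a closed connected oriented $n$-manifold, $n\geq 2$. There is a
  constant $C(M_0)$ with the following property. Let $M\to M_0$ be a regular cover
  whose deck group $G$ is a finite simple group. If $n\geq4$, suppose that $G$ is
  not a group of Lie type of rank less than $20n$. If $M$ is nullcobordant, then
  it has a filling of complexity at most $C(M_0)|G|$.
\end{thmA}
All manifolds and cobordisms in this paper are oriented. When $M_0$ has nonzero
simplicial volume, the complexity of $M$ is comparable to $|G|$, so this is exactly
the conjectured bound. In dimensions $2$ and $3$ the theorem applies to every
simple deck group, and $M$ is always nullcobordant. In dimension $3$ we can also
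treat congruence covers of arbitrary level.
\begin{thmA}\label{thm:cong}
  Let $M_0$ be a closed connected oriented $3$-manifold and $\cO$ the ring of
  integers of a number field. Every regular cover of $M_0$ whose deck group $G$ is
  $SL_2(\cO/\mathfrak n)$ or $SL_2(\cO/\mathfrak n)/\{\pm1\}$, for some nonzero
  ideal $\mathfrak n$, has a filling of complexity at most $C(M_0,\cO)|G|$.
\end{thmA}
Every closed hyperbolic $3$-manifold has a finite cover $M_0$ whose group lies, up
to sign, in the norm one group of its invariant quaternion algebra. By strong
approximation \cite{We}, Theorem \ref{thm:cong} applies to the principal
congruence covers of $M_0$ at all levels prime to a fixed ideal. Those of prime
level are expanders \cite{SGV}. Manin and Weinberger \cite[Appendix]{CDMW} suggest
expanders as a place to look for a counterexample to Gromov's conjecture. We see
that these classical ones are not counterexamples.

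The proof has three steps:
\begin{enumerate}
\item Using a subgroup of $G$, one replaces $M$ by many copies of smaller covers.
\item The extra copies leave room to form fiber products of covers. With such
  room, a bundle with solvable structure group can be made trivial.
\item The difference between a cover and a trivial cover is nilpotent under fiber
  product. Combined with (2), this lets one descend a chain of subgroups to the
  trivial cover of $M_0$.
\end{enumerate}
Each step has linear cost because it uses only covers of finitely many fixed
cobordisms. Abstracting from the particular groups, we get the following
criterion. It implies both theorems above, except for alternating groups, which
need a small variation.
\begin{thmA}\label{thm:crit}
  Fix a closed connected oriented $n$-manifold $M_0$ with $n\geq2$, an integer
  $\ell$ and $\delta>0$. Let $M\to M_0$ be a nullcobordant regular cover whose
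  finite deck group $G$ has subgroups
  $G=Q_0\supseteq Q_1\supseteq\cdots\supseteq Q_\ell=P$ such that
  \begin{enumerate}[label=(\roman*)]
  \item $P$ is solvable of derived length at most $\ell$;
  \item $[Q_j:Q_{j+1}]^{\lfloor n/2\rfloor}\leq |P|\,|G|^{-\delta}$ for every $j$;
  \item $P$ contains an abelian group of squarefree exponent and order at least
    $|G|^\delta$; or else $n=3$ and $P$ contains a direct product of three groups,
    each of order at least $|G|^\delta$.
  \end{enumerate}
  Then $M$ has a filling of complexity at most $C(M_0,\ell,\delta)|G|$.
\end{thmA}

\subsection*{Earlier work}
Costantino and D.~Thurston \cite{CoTh} gave quadratic fillings of $3$-manifolds.
Chambers, Dotterrer, Manin and Weinberger \cite{CDMW} gave polynomial fillings in
all dimensions. The appendix to that paper improves the bound to $O(V^{1+\epsi})$
for a manifold of complexity $V$, and \cite{MW} proves the PL analogue. We use the
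appendix to dispose of a remainder of volume $|G|^{1-\delta}$. Linear bounds are
known for a different problem, in which a manifold over a group is made bordant,
over a larger group, to a manifold with trivial structure map
\cite{Cha,ChaLim,Lim}.

Several ingredients are classical. Killing homology with commuting copies of a
group is the mitosis argument of Baumslag, Dyer and Heller \cite{BDH}, which was
made quantitative in \cite{Cha,ChaLim}. Killing the homology of an abelian normal
subgroup with central scalars goes back to Quillen and Suslin; see \cite{Su,DJS}.
The relation between uniform filling bounds for finite groups and the homology of
an infinite group appears in work of Beke \cite{Be}. What is new here is that these
arguments can be carried out without increasing the number of sheets.

\subsection*{And in general?}
We do not settle Gromov's conjecture. Our constants depend on $M_0$ and come from
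a compactness argument. Even among regular covers, the deck group
$PSL_2(\mathbb F_p)$ is out of reach when $n\geq4$. A random cover of a surface has
no deck transformations at all, and for such covers we have neither a linear
filling nor a superlinear lower bound.

\section{Covers up to linear cobordism}

We prove each of the theorems by contradiction. Give $M_0$ a Riemannian metric, and
write $\Gamma=\pi_1(M_0)$ and $h=\lfloor n/2\rfloor$. Suppose that $M_i\to M_0$ is
a sequence of covers satisfying the hypotheses, with deck groups $G_i$, such that
the least complexity of a filling of $M_i$, divided by $|G_i|$, tends to infinity.
Since $M_0$ has finitely many covers of each degree, $|G_i|\to\infty$.

Fix a nonprincipal ultrafilter $\omega$ on the indices. From now on, finite sets,
finite groups and numbers are sequences indexed by $i$. We suppress the index, and
every assertion is meant for $\omega$-almost all $i$. In particular, a bounded
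integer may be taken to be constant. Write $N=|G|$. A quantity is \emph{small} if
it is at most $N^{1-\eta}$, and \emph{large} if it is at least $N^\eta$, for some
$\eta>0$ independent of $i$.

A sequence of Riemannian manifolds has \emph{bounded geometry} if the injectivity
radius is bounded below and the curvature tensor and each of its covariant
derivatives are bounded, uniformly in $i$. Metrics are products on collars of a
fixed width. Consider sequences of closed $n$-manifolds of bounded geometry and
volume $O(N)$. Call $M'$ and $M''$ equivalent if there is a sequence $W$ of bounded
geometry and volume $O(N)$ such that
$$\partial W=M'\sqcup-M''\sqcup E$$
isometrically, where $E$ has small volume. The equivalence classes form an abelian
group $\cA$ under disjoint union.

A finite $\Gamma$-set $X$ determines a cover of $M_0$. If $|X|\leq N$, let
$\cl X\in\cA$ be the class of $\lfloor N/|X|\rfloor$ copies of this cover. Every
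$G$-set is a $\Gamma$-set. Thus $\cl G$ is the class of $M$ and $\cl\pt$ is the
class of $N$ copies of $M_0$. If $\Gamma$ acts trivially on $T$, then
\begin{equation}\label{eq:triv}
  \cl{X\times T}=\cl X\qquad\text{whenever }|X||T|\text{ is small or equal to }N.
\end{equation}
Indeed, the two manifolds differ by at most $|T|$ copies of the cover associated to
$X$ in the first case, and coincide in the second.

We use the following result of Manin and Weinberger.
\begin{thm*}[{\cite[Appendix]{CDMW}}]
  For every $\epsi>0$, a closed nullcobordant $n$-manifold of bounded geometry and
  volume $V$ is the boundary of a manifold of bounded geometry and volume
  $O(V^{1+\epsi})$.
\end{thm*}
We need the filling to extend the given metric. The statement in \cite{CDMW}
mentions only complexity, but the construction there gives this as well. It fills a
copy of the manifold which is embedded in a high-dimensional Euclidean space by a
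map that dilates by a factor $R\leq V^{\epsi/(n+1)}$, up to distortion with
uniformly bounded derivatives. A collar of volume $O(R^{n+1}V)$ interpolates
between the two metrics.

\begin{lem}\label{lem:goal}
  If $\cl G=\cl\pt$, then $M$ has a filling of complexity $O(N)$.
\end{lem}
\begin{proof}
  We have $W$ of volume $O(N)$ with $\partial W=M\sqcup-NM_0\sqcup E$.
  Characteristic numbers are multiplicative under coverings, so $NM_0$ is cobordant
  to $M$. Hence both $NM_0$ and $E$ are nullcobordant. The order $t$ of $M_0$ in
  the cobordism group divides $N$, and we fill $NM_0$ with $N/t$ copies of a fixed
  filling of $tM_0$. Since $E$ has small volume, the theorem above fills it with
  volume $o(N)$. Now glue and rescale by a constant.
\end{proof}
So in each case it suffices to show that $\cl G=\cl\pt$. Relations in $\cA$ will
come from the discrete group $S(X)=\prod_\omega\Sym(X)$, the algebraic ultraproduct
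of the symmetric groups of the sets $X$.
\begin{lem}\label{lem:Phi}
  If $|X|\leq N$, there is a homomorphism $\Phi_X:\Omega_n^{SO}(BS(X))\to\cA$ which
  sends a manifold over $BS(X)$ to $\lfloor N/|X|\rfloor$ copies of the associated
  $|X|$-sheeted cover. If $|X|$ is small, then $\Phi_X$ vanishes on torsion
  elements.
\end{lem}
\begin{proof}
  A homomorphism from a finitely presented group to $S(X)$ comes from a sequence of
  actions on $X$, which is defined and unique for almost all $i$. So a compact
  manifold over $BS(X)$ has a sequence of $|X|$-sheeted covers, compatibly with
  restriction to the boundary. For any fixed metric downstairs, these have bounded
  geometry and volume $O(|X|)$. Applying this to cobordisms, including cylinders
  which change the metric, shows that $\Phi_X$ is well defined.

  If a class has finite order $e$, then $e$ copies of its cover bound with volume
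  $O(|X|)$. Fill the $\lfloor N/|X|\rfloor$ copies in batches of $e$. Fewer than
  $e$ copies are left, and their volume $O(|X|)$ is small.
\end{proof}
In particular, for small sets it is enough to prove identities in rational bordism.

\section{Changing the fiber}

We now give two ways of simplifying an equivariant map of finite $\Gamma$-sets. The
first is the nilpotence mentioned in the summary.
\begin{lem}\label{lem:prod}
  Let $k$ be constant. For $a=1,\ldots,k$, let $X_a\to Y$ be a map of $\Gamma$-sets
  whose fibers all have the same positive cardinality. For
  $S\subseteq[k]=\{1,\ldots,k\}$, let $X_S$ be the fiber product over $Y$ of the
  $X_a$ with $a\in S$, so that $X_\emptyset=Y$. Then
  $$\sum_{S\subseteq[k]}(-1)^{k-|S|}\cl{X_S}=0$$
  in each of the following cases:
  \begin{enumerate}[label=(\alph*)]
  \item $|X_{[k]}|$ is small and $k>h$;
  \item $|X_{[k]}|=N$, and either $k>n$ or $k=n=3$.
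  \end{enumerate}
\end{lem}
\begin{proof}
  Identify $X_a$ with $Y\times Z_a$ as a set. Let $K_a=\prod_\omega\Sym(Z_a)^Y$ and
  $$\Pi=(K_1\times\cdots\times K_k)\rtimes S(Y)\subseteq S(X_{[k]}).$$
  The action of $\Gamma$ on $X_{[k]}$ is a homomorphism to $\Pi$, which gives a
  class $z\in\Omega_n^{SO}(B\Pi)$. Let $p_a:\Pi\to\Pi$ be the retraction which
  kills $K_a$ and fixes the other factors and $S(Y)$. Composing the action with the
  $p_a$ for $a\notin S$ gives the product of $X_S$ with a trivial $\Gamma$-set. By
  \eqref{eq:triv}, the sum in question is therefore $\Phi_{X_{[k]}}(\pi z)$, where
  $\pi=\prod_a(1-p_{a*})$.

  The $p_a$ are commuting idempotents over $S(Y)$. So $\pi$ is an idempotent, and
  it acts on the spectral sequence
  $$E^2_{s,t}=H_s\bigl(S(Y);\Omega_t^{SO}(BK_1\times\cdots\times BK_k)\bigr)
  \Longrightarrow\Omega_{s+t}^{SO}(B\Pi).$$
  On the coefficients, $\pi$ is the projection onto the summand
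  $\widetilde\Omega^{SO}_t(BK_1\wedge\cdots\wedge BK_k)$, which vanishes for $t<k$.
  An idempotent which is zero on the quotients of a finite filtration is zero.
  Hence $\pi z=0$ if $k>n$.

  Every even permutation is a commutator in the symmetric group \cite{Ore}. So
  every square in $K_a$ is a commutator, and $H_1(K_a;\Q)=0$. The summand above
  therefore vanishes rationally for $t<2k$. If $k>h$, then $2k>n$ and $\pi z$ is
  torsion. By Lemma \ref{lem:Phi}, this proves (a).

  Finally, let $k=n=3$. In total degree $3$, the operator $\pi$ can be nonzero only
  on $E^2_{0,3}$. So $\pi z$ comes from the summand
  $H_1(K_1)\otimes H_1(K_2)\otimes H_1(K_3)$ of the bordism group of the fiber.
  This summand is generated by classes $\pi[T^3]$, where the $a$th circle of $T^3$
  maps to $BK_a$. Each cover occurring in $\Phi_{X_{[3]}}(\pi[T^3])$ is a disjoint
  union of Riemannian products of three circles. A circle of length $\lambda\geq1$
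  bounds a disk of bounded geometry and area $O(\lambda)$, for instance a
  hyperbolic disk with a collar. Thus these covers bound with volume $O(N)$.
\end{proof}

The second lemma replaces an affine bundle by its linear part.
\begin{lem}\label{lem:aff}
  Let $E=\bigsqcup_{y\in Y}A_y\to Y$ be a map of $\Gamma$-sets whose fibers are
  abelian groups, permuted by $\Gamma$ through isomorphisms. Let $X\to Y$ be a map
  of $\Gamma$-sets whose fiber over $y$ is an $A_y$-torsor, compatibly with the
  action of $\Gamma$. Then $\cl X=\cl E$ in each of the following cases:
  \begin{enumerate}[label=(\alph*)]
  \item $|X|$ is small;
  \item $|X|=N$, and all the $A_y$ have the same large prime order.
  \end{enumerate}
\end{lem}
\begin{proof}
  Choose a point in each fiber of $X$, so as to identify $X$ and $E$ as sets. Let
  $\mathbf A=\prod_\omega\prod_yA_y$. Let $\Lambda\subseteq S(E)$ be the
  ultraproduct of the groups of permutations which carry each fiber isomorphically
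  onto a fiber. The action on $X$ is a homomorphism
  $\Gamma\to\mathbf A\rtimes\Lambda\subseteq S(E)$. Its composition with the
  retraction onto $\Lambda$ is the action on $E$. By Lemma \ref{lem:Phi}, it
  suffices to show that $\Lambda\hookrightarrow\mathbf A\rtimes\Lambda$ is a
  homology isomorphism, with rational coefficients in case (a) and integer
  coefficients in case (b). For then the retraction induces the identity on
  bordism with the same coefficients.

  Let $c\in\Lambda$ multiply the $2$-primary part of each $A_y$ by $3$ and the odd
  part by $2$. This element is central in $\Lambda$. On
  $H_t(\mathbf A;\Q)=\bigwedge^t(\mathbf A\otimes\Q)$ it is diagonalizable, with
  eigenvalues $2^u3^v$ where $u+v=t$. So $c-1$ is invertible on this module for
  $t>0$. On the other hand, a central element acts as the identity on group
  homology with any coefficients. Hence $H_s(\Lambda;H_t(\mathbf A;\Q))=0$ for
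  $t>0$, and the Lyndon--Hochschild--Serre spectral sequence proves (a).

  In case (b), the prime tends to infinity, so $\mathbf A$ is a rational vector
  space. Then $H_t(\mathbf A;\Z)=H_t(\mathbf A;\Q)$ for $t>0$, and the same
  argument works integrally.
\end{proof}

\begin{lem}\label{lem:solv}
  Let $P\subseteq G$ be solvable of bounded derived length, and let $Z$ be a
  nonempty $P$-set such that $|G\times_PZ|$ is small. Then
  \begin{equation}\label{eq:flat}
    \cl{G\times_PZ}=\cl{G/P}.
  \end{equation}
\end{lem}
\begin{proof}
  We use induction on the derived length of the image $\bar P$ of $P$ in $\Sym(Z)$.
  If $\bar P$ is trivial, we are done by \eqref{eq:triv}. Otherwise, let $A$ be the
  last nontrivial term of its derived series. Since $A$ is abelian, all points of
  an orbit $o\in Z/A$ have the same stabilizer $A_o$, and $o$ is a torsor for
  $A/A_o$. Put $Z'=\bigsqcup_oA/A_o$, where $\bar P$ acts by permuting the orbits
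  and conjugating $A$. Then $|Z'|=|Z|$, and $A$ acts trivially on $Z'$. Lemma
  \ref{lem:aff}(a), applied over $Y=G\times_P(Z/A)$, gives
  $\cl{G\times_PZ}=\cl{G\times_PZ'}$. The derived length has dropped.
\end{proof}

\section{Descending a chain of subgroups}

We first pass from $G$ to small sets. Here the identities have to hold integrally.
\begin{lem}\label{lem:start}
  Let $H$ be a subgroup of $G$.
  \begin{enumerate}[label=(\alph*)]
  \item If $H$ has large prime order, then $\cl G=\cl{G/H}$.
  \item Suppose that $H=H_1\times\cdots\times H_k$, where $k=n+1$ or $k=n=3$. Then
    $\cl G$ is an integer combination, with coefficients adding up to $1$, of
    classes $\cl{G/H'}$ where $H'\subseteq H$ contains one of the $H_a$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Right multiplication makes $G\to G/H$ a torsor for the constant family of groups
  $H$. So (a) follows from Lemma \ref{lem:aff}(b) and \eqref{eq:triv}.

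  For (b), apply Lemma \ref{lem:prod}(b) with $Y=G/H$ and
  $X_a=G/\prod_{b\neq a}H_b$. Then $X_S=G/\prod_{b\notin S}H_b$, and in particular
  $X_{[k]}=G$. The signs in that lemma add up to zero, so solving for $\cl G$ gives
  the claim.
\end{proof}

For a subgroup $Q\subseteq G$ and nonempty $Q$-sets $Z_1,\ldots,Z_a$, write
$$[Z_1,\ldots,Z_a]_Q=\sum_{S\subseteq[a]}(-1)^{a-|S|}
\Bigl\langle G\times_Q\prod_{b\in S}Z_b\Bigr\rangle.$$
For $a=0$ this is $\cl{G/Q}$. If $Q'\subseteq Q$, then
$G\times_Q(Z\times Q/Q')\cong G\times_{Q'}Z$ for every $Q$-set $Z$. Hence
\begin{equation}\label{eq:step}
  [Z_1,\ldots,Z_a]_{Q'}=[Z_1,\ldots,Z_a]_Q+[Z_1,\ldots,Z_a,Q/Q']_Q.
\end{equation}
By Lemma \ref{lem:prod}(a), a bracket with $h+1$ entries is zero as long as
$[G:Q]\prod_b|Z_b|$ is small. The point of the next argument is that it never needs
longer brackets, no matter how many subgroups are in the chain.

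\begin{lem}\label{lem:chain}
  Let $G=Q_0\supseteq\cdots\supseteq Q_\ell=P$ be a chain of bounded length whose
  successive indices are at most $m$. Suppose that $[G:P]m^h$ is small, and that
  \eqref{eq:flat} holds for all nonempty $P$-sets with at most $m^h$ elements. Then
  $\cl{G/P}=\cl\pt$.
\end{lem}
\begin{proof}
  Write $F_j=Q_j/Q_{j+1}$. We claim that $[Z_1,\ldots,Z_a]_{Q_j}=0$ whenever
  $1\leq a\leq h$ and each $Z_b$ has at most $m$ elements. We use downward
  induction on $j$ and, for fixed $j$, downward induction on $a$.

  If $j=\ell$, then by \eqref{eq:flat} every term of the bracket is $\pm\cl{G/P}$,
  and the signs add up to zero. If $j<\ell$, then \eqref{eq:step} gives
  $$[Z_1,\ldots,Z_a]_{Q_j}=[Z_1,\ldots,Z_a]_{Q_{j+1}}-[Z_1,\ldots,Z_a,F_j]_{Q_j}.$$
  The first term on the right is zero by the induction on $j$. If $a<h$, the second
  is zero by the induction on $a$. If $a=h$, it has $h+1$ entries, and
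  $$[G:Q_j]\,|F_j|\prod_b|Z_b|\leq[G:Q_{j+1}]\,m^h\leq[G:P]\,m^h$$
  is small, so it is zero by Lemma \ref{lem:prod}(a). This proves the claim.

  In particular, $\cl{G/Q_{j+1}}-\cl{G/Q_j}=[F_j]_{Q_j}=0$ for every $j<\ell$.
  Summing over $j$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
  We first find $H\subseteq P$ as in Lemma \ref{lem:start}, with large factors in
  case (b). The second alternative in (iii) provides this directly. In the first,
  we have a large group $A$ which is a product of groups of prime order. If one of
  these has order at least $|A|^{1/(2n+2)}$, we take it for $H$. Otherwise we
  collect them greedily into $n+1$ disjoint products, each of order between
  $|A|^{1/(2n+2)}$ and $|A|^{1/(n+1)}$.

  Thus $\cl G$ is a combination, with coefficients adding up to $1$, of classes
  $\cl{G/H'}$ for large subgroups $H'\subseteq P$. Each set
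  $G/H'=G\times_P(P/H')$ is small, so Lemma \ref{lem:solv} gives
  $\cl G=\cl{G/P}$.

  Let $m$ be the largest index in the chain. By (ii),
  $[G:P]m^h\leq N^{1-\delta}$. Lemmas \ref{lem:solv} and \ref{lem:chain} now give
  $\cl{G/P}=\cl\pt$, and Lemma \ref{lem:goal} yields the contradiction.
\end{proof}

\section{Simple groups and congruence quotients}

It remains to find the subgroups. We may always repeat terms of a chain, and we may
ignore finitely many groups $G$.

\begin{proof}[Proof of Theorem \ref{thm:simple}]
  By the classification of finite simple groups, we may assume that the whole
  sequence $G$ falls under one of the following four cases. The facts we use about
  groups of Lie type can be found in \cite{Ca}.

  \emph{Cyclic groups of prime order.} Apply Theorem \ref{thm:crit} with $P=G$.

  \emph{Classical groups whose natural module has dimension $d\geq20n$.} This
  includes all groups of Lie type of rank at least $20n$. Let $V$ be the natural
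  module and $f$ the order of its field of scalars, so that $|G|\leq f^{d^2}$. We
  work in the quasisimple matrix group acting on $V$ and take images in $G$. This
  does not increase indices, and it is injective on unipotent subgroups.

  If $V$ carries a form, let $U$ be a maximal totally singular subspace. Its
  dimension $w$ is at least $d/2-1$. Let $P$ be the pointwise stabilizer of
  $U^\perp$. In the linear case, let $U$ be any subspace of dimension
  $w=\lfloor d/2\rfloor$, and let $P$ consist of the elements acting trivially on
  both $U$ and $V/U$. In every case $(g-1)(g'-1)=0$ for $g,g'\in P$, so $P$ is
  elementary abelian. It is parametrized by the symmetric, alternating or
  skew-Hermitian $w\times w$ matrices, or in the linear case by all $w\times(d-w)$
  matrices. Since $d\geq40$,
  $$|P|\geq f^{w(w-1)/2}\geq f^{d^2/10}.$$

  We reach $P$ by stabilizing at most $d$ vectors in succession: a basis of
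  $U^\perp$, or in the linear case a basis of $U$ and then a basis of $V/U$. Each
  vector contributes an index of at most $f^d$. Divide the vectors into $\ell=20n$
  consecutive batches of at most $2d/\ell$ each. This gives a chain with
  $$[Q_j:Q_{j+1}]^h\leq f^{2hd^2/\ell}\leq f^{d^2/20}\leq|P|\,|G|^{-1/20}.$$
  So Theorem \ref{thm:crit} applies with $\delta=1/20$.

  \emph{Groups of Lie type of bounded rank, for $n\leq3$.} Now $h=1$ and the field
  parameter $q$ tends to infinity. Take for $P$ a Borel subgroup $UT$, where $U$ is
  its unipotent radical. It is solvable of bounded derived length. There is a
  constant $C$, depending only on the rank, such that
  $$|G|\leq q^C,\qquad |T|\geq q/C,\qquad [G:P]\leq C|U|.$$
  The last inequality comes from the Bruhat decomposition. Thus
  $[G:P]\leq C^2|P|/q$. Moreover, the center of a root subgroup contains an
  elementary abelian group of order $q$. So Theorem \ref{thm:crit} applies to the
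  chain $G\supseteq P$.

  \emph{Alternating groups.} Let $G=\Alt(d)$ with $d\to\infty$. Divide the $d$
  letters into $s=n(n+1)$ blocks whose sizes differ by at most one. Let $L_b$ be
  the alternating group of the $b$th block, and put $P=L_1\times\cdots\times L_s$.
  By Stirling's formula,
  $$|L_b|=N^{1/s+o(1)},\qquad[G:P]=N^{o(1)}.$$
  Although $P$ is not solvable, we claim that \eqref{eq:flat} holds whenever
  $|G\times_PZ|\leq N^{1-1/(n+1)+o(1)}$.

  To see this, fix $b$ and let $P'=\prod_{c\neq b}L_c$ and $R=P/P'$. Let $Z'$ be
  the set $Z$ with $P$ acting through the projection $P\to P'$. Since $Z$ and $Z'$
  agree as $P'$-sets, we have $Z\times R\cong Z'\times R$ as $P$-sets. Also
  $|R|^h\leq N^{1/(2n+2)+o(1)}$. So Lemma \ref{lem:prod}(a) gives
  $$[Z,R,\ldots,R]_P=0=[Z',R,\ldots,R]_P,$$
  where $R$ appears $h$ times. In the difference of these brackets, the terms
  without $Z$ or $Z'$ are identical, and the terms with a factor of $R$ cancel.
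  What remains is $\cl{G\times_PZ}=\cl{G\times_PZ'}$. Doing this for each $b$ in
  turn makes the action trivial, and \eqref{eq:triv} proves the claim.

  Now group the $L_b$ into $n+1$ factors $H_a$, each of order $N^{1/(n+1)+o(1)}$.
  Lemma \ref{lem:start}(b) with $H=P$, together with the claim, gives
  $\cl G=\cl{G/P}$. Lemma \ref{lem:chain} applies to the chain $G\supseteq P$ with
  $m=N^{o(1)}$, and gives $\cl{G/P}=\cl\pt$. Lemma \ref{lem:goal} finishes the
  proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cong}]
  Every closed oriented $3$-manifold is nullcobordant, so we only have to check the
  hypotheses of Theorem \ref{thm:crit}, with $h=1$. Suppose first that
  $G=SL_2(\cO/\mathfrak n)$. Put $\nu=|\cO/\mathfrak n|$, so that
  $\nu^{3-o(1)}\leq|G|\leq\nu^3$. Write $\mathfrak n=\mathfrak a\mathfrak b^2$ with
  $\mathfrak a$ squarefree.

  Since $(\mathfrak{ab})^2\subseteq\mathfrak n$, the kernel $K$ of reduction modulo
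  $\mathfrak{ab}$ consists of the matrices $1+x$, where $x$ is traceless with
  entries in $\mathfrak{ab}/\mathfrak n$. Thus $K\cong(\cO/\mathfrak b)^3$. Let $P$
  be the group of matrices which are upper triangular modulo $\mathfrak{ab}$. Then
  $P/K$ is metabelian, so $P$ has derived length at most $3$. Moreover,
  $$[G:P]\leq|\mathbb P^1(\cO/\mathfrak{ab})|\leq\nu^{1+o(1)},
  \qquad|P|\geq\nu^{2-o(1)}.$$
  Hence (i) and (ii) hold with $\ell=3$ and $\delta=1/12$ once $\nu$ is big enough.

  If $|\cO/\mathfrak b|\geq\nu^{1/4}$, then $K$ satisfies the second alternative in
  (iii). Otherwise $|\cO/\mathfrak a|\geq\nu^{1/2}$. The upper unitriangular
  matrices with corner entry in $\mathfrak b^2/\mathfrak n$ then form a subgroup of
  $P$ isomorphic to $\cO/\mathfrak a$. It has squarefree exponent, so it satisfies
  the first alternative.

  For all but finitely many $\mathfrak n$, neither of these two subgroups contains
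  $-1$. So the images of the same groups work in $SL_2(\cO/\mathfrak n)/\{\pm1\}$.
\end{proof}

\begin{thebibliography}{CDMW}
\bibitem[BDH]{BDH} G.~Baumslag, E.~Dyer and A.~Heller, \emph{The topology of
  discrete groups}, J. Pure Appl. Algebra \textbf{16} (1980).
\bibitem[Be]{Be} T.~Beke, \emph{Isoperimetric inequalities and the
  Friedlander--Milnor conjecture}, J. Reine Angew. Math. \textbf{587} (2005).
\bibitem[Ca]{Ca} R.~W.~Carter, \emph{Simple groups of Lie type}, Wiley, 1972.
\bibitem[Cha]{Cha} J.~C.~Cha, \emph{A topological approach to Cheeger--Gromov
  universal bounds for von Neumann $\rho$-invariants}, Comm. Pure Appl. Math.
  \textbf{69} (2016).
\bibitem[ChL]{ChaLim} J.~C.~Cha and G.~Lim, \emph{Quantitative bordism over acyclic
  groups and Cheeger--Gromov $\rho$-invariants}, arXiv:2404.11885.
\bibitem[CDMW]{CDMW} G.~R.~Chambers, D.~Dotterrer, F.~Manin and S.~Weinberger,
  \emph{Quantitative null-cobordism}, with the appendix \emph{The
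  Gromov--Guth--Whitney embedding theorem} by F.~Manin and S.~Weinberger, J. Amer.
  Math. Soc. \textbf{31} (2018).
\bibitem[CT]{CoTh} F.~Costantino and D.~Thurston, \emph{3-manifolds efficiently
  bound 4-manifolds}, J. Topol. \textbf{1} (2008).
\bibitem[DJS]{DJS} W.~G.~Dwyer, S.~M.~Jekel and A.~I.~Suciu, \emph{Homology
  isomorphisms between algebraic groups made discrete}, Bull. London Math. Soc.
  \textbf{25} (1993).
\bibitem[Gr]{Gr} M.~Gromov, \emph{Quantitative homotopy theory}, in: Prospects in
  mathematics (Princeton, 1996), Amer. Math. Soc., 1999.
\bibitem[Lim]{Lim} G.~Lim, \emph{Quantitative asphericalization and Gromov's linear
  bordism problem}, arXiv:2609.25116.
\bibitem[MW]{MW} F.~Manin and S.~Weinberger, \emph{Quantitative PL bordism},
  arXiv:2311.16389.
\bibitem[Ore]{Ore} O.~Ore, \emph{Some remarks on commutators}, Proc. Amer. Math.
  Soc. \textbf{2} (1951).
\bibitem[SGV]{SGV} A.~Salehi Golsefidy and P.~Varj\'u, \emph{Expansion in perfect
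  groups}, Geom. Funct. Anal. \textbf{22} (2012).
\bibitem[Su]{Su} A.~A.~Suslin, \emph{Homology of $GL_n$, characteristic classes and
  Milnor $K$-theory}, in: Lecture Notes in Math. \textbf{1046}, Springer, 1984.
\bibitem[We]{We} B.~Weisfeiler, \emph{Strong approximation for Zariski-dense
  subgroups of semisimple algebraic groups}, Ann. of Math. \textbf{120} (1984).
\end{thebibliography}
\end{document}
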